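# A short proof of the Koseleff–Pecker theorem on Chebyshev parametrizations of two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koseleff and Pecker proved that every two-bridge knot of crossing number $N$ has a polynomial parametrization $(T_3,T_b,C)$ with $b+\deg C=3N$. We deduce this from the addition formula for the cosine and the braid relation, and obtain a closed formula for $C$. The same two lemmas give the minimality of $b$ and the classification of the harmonic knots $H(3,b,c)$. An extension of the method answers a question of Brugallé, Koseleff and Pecker on lexicographic degrees.

## 1. Introduction

Define the Chebyshev polynomials by $T_n(\cos\theta)=\cos n\theta$ for all $n\in\mathbb Z$, so that $T_{-n}=T_n$. A polynomial embedding $\mathbb R\to\mathbb R^3$ *parametrizes* a knot $K$ if its closure in $S^3$ is isotopic to $K$. Knots are unoriented, mirror images are distinguished, and two-bridge knots are nontrivial.

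**Theorem 1** (Koseleff–Pecker [KP]). *Every two-bridge knot $K$ of crossing number $N$ has a parametrization*
$$x=T_3(t),\qquad y=T_b(t),\qquad z=C(t)$$
*with $3\nmid b$, $N<b<\frac32N$ and $b+\deg C=3N$. If $K$ is amphicheiral, then $b$ is odd and $C$ can be chosen odd.*

### Previous work

The proof in [KP] has three stages.

1. It develops a theory of continued fractions $[\pm1,\dots,\pm1]$, covering existence, uniqueness and crossing numbers.
2. It studies a free monoid of $2\times2$ matrices to obtain identities for lengths, parities and palindromes. This gives the diagram.
3. It counts, by induction, the sign changes in the Gauss sequence of the diagram (its sequence of overpasses and underpasses). It then gives $C$ one root for each change.

Cohen, Even-Zohar and Krishnan [CK, CEK] and Cohen [Co, Theorem 2.4] later described these diagrams by words and local moves. They rely on the continued fractions of [KP] to classify the words, and they do not treat the degree of $C$. Brugallé, Koseleff and Pecker [BKP] extended the inductive count to other diagrams, and quote Theorem 1 from [KP]. I know of no other proof of Theorem 1.

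### What is new

The main new step is Lemma 1: for the height polynomial $\sum a_jT_{3j-b}$, the sign of the $k$-th crossing is the sign of $\sum a_j\sin(jk\pi/b)$. A sign sequence with $N$ runs is realized by a sine polynomial of degree $N$, hence by a height polynomial of degree $3N-b$. This replaces stage 3. It also replaces the crossing-by-crossing computation for harmonic knots in [KP, §7].

Stages 1 and 2 are replaced by a pigeonhole choice and one move, applied to the standard alternating diagram. The move, Lemma 2, is that of [CEK, Co], and we prove it in full. The proof of Theorem 1 uses no continued fractions, matrices or Gauss sequences, and it is complete at the end of Section 3.

The remaining sections are supplements. Section 4 deduces the minimality and classification theorems of [KP]. Section 5 gives a short proof of the lower bound $b+c\ge3N$ of [BKP]. It also shows that the lexicographic degree always attains this bound, which was left open there for $N\ge12$.

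## 2. Notation and the classical normal form

We draw three-strand braids in the $xy$-plane, with $x$ decreasing from left to right. The letter $\sigma_1$ crosses the upper pair of strands (pair 1), and $\sigma_2$ crosses the lower pair (pair 2). The exponent is $+1$ when the falling strand has the larger $z$. **Indices of letters and pairs are read modulo 2.** The half-twist is $\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.

For a braid word $w$, we form the knot or link $[p\,|\,w\,|\,q]$ by capping pair $p$ on the left, capping pair $q$ on the right, and sending the two free ends to infinity. We use two evident isotopies.

- **Cap.** A letter $\sigma_p^{\pm1}$ next to a cap on pair $p$ can be deleted.
- **Turn.** A factor $\Delta^{\pm1}$ can be deleted by turning over everything on one side of it. This changes all indices on that side, including that of the cap, and keeps all exponents. We may also turn over the whole diagram.

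A sequence of signs defines a diagram in two ways.

- For $e=(e_1,\dots,e_N)$, the *alternating diagram* $A(e)$ has $i$-th letter $\sigma_1$ if $e_i=+$ and $\sigma_2^{-1}$ if $e_i=-$. Each cap is on the pair not crossed by the adjacent letter.
- For $\varepsilon=(\varepsilon_1,\dots,\varepsilon_{b-1})$, the *Chebyshev diagram* is
$$B(\varepsilon)=[0\,|\,\sigma_1^{\varepsilon_1}\sigma_2^{\varepsilon_2}\cdots\sigma_{b-1}^{\varepsilon_{b-1}}\,|\,b].$$

The proof of Theorem 1 quotes only the following classical fact, which also underlies [KP].

**Normal form.** *Every two-bridge knot is $A(e)$ for a sequence with $e_1=e_N=+$. This sequence is unique up to reversal, and its length $N$ is the crossing number.*

This is the Schubert–Conway normal form [BZ, Chapter 12], together with the minimality of reduced alternating diagrams [Ka, Mu, Th].

The mirror image of $A(e)$, turned over, is $A(-e)$. Moreover, the end signs $e_1$ and $e_N$ can be changed without changing the knot. Indeed,
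$$[2\,|\,\sigma_1w\,|\,q]=[2\,|\,\sigma_2\sigma_1w\,|\,q]=[2\,|\,\Delta\sigma_2^{-1}w\,|\,q]=[1\,|\,\sigma_2^{-1}w\,|\,q],$$
and symmetrically on the right. We call $e_2,\dots,e_{N-1}$ the *inner* signs.

## 3. Proof of Theorem 1

**Lemma 1.** *Let $b\ge2$ and $3\nmid b$. For finitely many real numbers $a_j$, $j\in\mathbb Z$, put*
$$S(\varphi)=\sum_j a_j\sin j\varphi,\qquad C=\sum_j a_jT_{3j-b}.$$
*Suppose that $\varepsilon_k=\operatorname{sgn}S(k\pi/b)$ is nonzero for $0<k<b$. Then $(T_3,T_b,C)$ is an embedding with diagram $B(\varepsilon)$.*

*Proof.* For $t=\cos\theta$, the addition formula for $\cos(3j\theta-b\theta)$ gives
$$z=y\sum_j a_jT_j(x)+S(3\theta)\sin b\theta. \tag{1}$$

Over $|x|>1$ the curve has a single strand. Over $x=\cos\varphi$, with $0<\varphi<\pi$, it has three, given by the solutions of $3\theta\equiv\varphi\pmod{2\pi}$. Two of them join in a cap at $\varphi=0$, and two at $\varphi=\pi$.

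Since $3\nmid b$, the three points $(\cos b\theta,\sin b\theta)$ form an equilateral triangle. It has a vertex at $(1,0)$ when $\varphi=0$, and it rotates through the angle $b\varphi/3$. So two strands have the same $y=\cos b\theta$ exactly when $\varphi=k\pi/b$. They are the upper pair for odd $k$ and the lower pair for even $k$, and on them $\sin b\theta=\pm\sqrt3/2$.

Now $dy/d\varphi=-\frac b3\sin b\theta$. Hence $k=0$ and $k=b$ give smooth caps, and each $0<k<b$ gives a transverse crossing whose falling strand has $\sin b\theta=+\sqrt3/2$. The first term of (1) is the same on both strands of a crossing, so
$$z_{\rm falling}-z_{\rm rising}=\sqrt3\,S(k\pi/b).\qquad\square$$

A *run* of a sign sequence is a maximal block of equal consecutive signs. Call $\varepsilon$ *reduced* if all its runs have length 1 or 2, and its first and last runs have length 1. Its *contraction* is obtained by replacing each run $(+,+)$ by $-$ and each run $(-,-)$ by $+$.

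**Lemma 2.** *If $\varepsilon$ is reduced with contraction $e$, then $B(\varepsilon)$ is isotopic to $A(e)$.*

*Proof.* Suppose there are $N$ runs, and that the $i$-th has length $m_i$ and ends at position $k_i$. Then $e_i=(-1)^{i+m_i}\varepsilon_1$. The braid relation says that
$$\sigma_{k-1}^{s}\sigma_k^{s}=\sigma_k^{-s}\Delta^{s}\qquad(s=\pm1). \tag{2}$$
So the $i$-th run contributes the letter $\sigma_{k_i}^{e_i}$, followed by a half-twist if $m_i=2$.

Delete each half-twist by turning over what lies to its right. There are $k_i-m_i-(i-1)$ half-twists before the $i$-th letter, so its index becomes $i+m_i-1$. Thus the letters of exponent $\varepsilon_1$ get index 1, and the others get index 2. The end letters get indices $1$ and $N$, while the caps get indices $0$ and $N+1$. This is $A(e)$, turned over if $\varepsilon_1=-$. $\square$

**Proof of Theorem 1.** Write $K=A(e)$, with $e$ of length $N\ge3$.

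*The diagram.* Each of the $N-2$ inner signs $e_i$ disagrees with exactly one of the two sequences $\eta=\pm(+,-,+,-,\dots)$ of length $N$. Choose $\eta$ so that the number $h$ of inner disagreements is at most $(N-2)/2$, and reset $e_1=\eta_1$ and $e_N=\eta_N$.

In $\eta$, write twice each term with $\eta_i\ne e_i$. The result is a reduced sequence $\varepsilon$ with $N$ runs and contraction $e$. By Lemma 2, $K=B(\varepsilon)$, where
$$N<b=N+h+1\le\tfrac32N .$$
If $3$ divided $b$, then making all exponents positive would give
$$[0\,|\,\sigma_1\cdots\sigma_{b-1}\,|\,b]=[0\,|\,\Delta^{b/3}\,|\,b]=[0\,|\,\mathrm{id}\,|\,0],$$
which has two components. Crossing changes preserve the number of components, so $3\nmid b$. In particular $b<\frac32N$.

*The height.* Let the runs of $\varepsilon$ end at $k_1<\dots<k_N$, and define real numbers $a_j$ by
$$S(\varphi)=\varepsilon_1\sin\varphi\prod_{i=1}^{N-1}\Bigl(\cos\varphi-\cos\frac{(2k_i+1)\pi}{2b}\Bigr)=\sum_{j=1}^Na_j\sin j\varphi. \tag{3}$$
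Then $a_N\neq0$, and $S(k\pi/b)$ has sign $\varepsilon_k$ for $0<k<b$. By Lemma 1, $K$ is parametrized by $(T_3,T_b,C)$ with
$$C=\sum_{j=1}^Na_jT_{3j-b}.$$
The indices $3j-b$ lie in $(-b,\,3N-b]$, and $b<3N-b$. Hence $\deg C=3N-b$.

*The amphicheiral case.* If $A(e)$ and $A(-e)$ are the same knot, uniqueness of the normal form gives $e_{N+1-i}=-e_i$ for $1<i<N$. So $N$ is even, and also $\eta_{N+1-i}=-\eta_i$. The doubled terms are therefore placed symmetrically. It follows that $h$ is even, $b$ is odd, and $k_{N-i}=b-1-k_i$.

The $N-1$ constants subtracted in (3) are then symmetric about $0$, so $S(\pi-\varphi)=-S(\varphi)$. Thus only even $j$ occur in $S$, and $C$ is a combination of Chebyshev polynomials of odd degree. $\square$

**Example.** For the stevedore knot $6_1$, take $e=(+,+,+,+,-,-)$ and $\eta=(-,+,-,+,-,+)$. The only inner disagreement is at $i=3$, so $\varepsilon=(-,+,-,-,+,-,+)$ and $b=8$. Any sine polynomial with these signs can be used in Lemma 1. The choice $S=-2\sin6\varphi-\sin\varphi$ gives the parametrization $(T_3,\,T_8,\,-2T_{10}-T_5)$.

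## 4. Minimal diagrams and harmonic knots

For pairwise coprime positive integers $3,b,c$, the *harmonic knot* $H(3,b,c)$ is parametrized by $(T_3,T_b,T_c)$.

**Theorem 2** ([KP]).

(a) *The integer $b$ constructed above is the least for which $K$ has a diagram on the curve $(T_3,T_b)$. This diagram is unique up to reversal, and its Gauss sequence has exactly $3N-b$ sign changes.*

(b) *Up to mirror image, a nontrivial harmonic knot $H(3,b,c)$ equals $H(3,b',c')$ for a unique pair with $b'<c'<2b'$ and $3\mid b'+c'$. This pair can be found algorithmically. The crossing number is $(b'+c')/3$, and the Schubert fractions $\alpha/\beta$ of the knot satisfy $\beta^2\equiv\pm1\pmod\alpha$.*

*Proof of (a).* Let $\varepsilon$ be a shortest sequence with $B(\varepsilon)=K$. It has at least three terms. We apply the reduction moves of [CK]. Three equal consecutive signs form a half-twist, and could be deleted by Turn. If $\varepsilon_1=\varepsilon_2$, the first three letters equal $\sigma_2^{\varepsilon_3-\varepsilon_1}\Delta^{\varepsilon_1}$, and could be deleted by Cap and Turn. The right end is symmetric. So $\varepsilon$ is reduced.

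By Lemma 2 and the normal form, every reduced sequence representing $K$ has $N$ runs. Up to reversal, it is one of the two sequences obtained in Section 3 from the two choices of $\eta$. Their values of $b$ add up to $2(N+1)+(N-2)=3N$. This proves minimality and uniqueness. It also shows that
$$\text{a reduced sequence representing $K$ is shortest if and only if } b<\tfrac32N. \tag{4}$$

To count the sign changes of the Gauss sequence, we count the arcs between consecutive crossings that join an overpass to an underpass. There are three kinds of arcs.

- The middle arc from crossing $k$ to crossing $k+1$ rises at both or falls at both. It counts when $\varepsilon_k\ne\varepsilon_{k+1}$, which happens $N-1$ times.
- The outer arc from crossing $k$ to crossing $k+2$ rises at one and falls at the other. It counts when $\varepsilon_k=\varepsilon_{k+2}$. This happens once for each inner run of length 1, so $N-2-h$ times.
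- The arc through the left cap joins crossings 1 and 2 and rises at both, read from left to right. It counts because $\varepsilon_1\ne\varepsilon_2$. The arc through the right cap counts likewise.

The total is $2N-1-h=3N-b$. $\square$

*Proof of (b).* Since the knot is nontrivial, $b,c>1$. Write $c=|3j-b|$ with $j\in\mathbb Z$. Then $j$ is prime to $b$, and Lemma 1 gives the diagram $B(\varepsilon)$ with
$$\varepsilon_k=\operatorname{sgn}\sin(jk\pi/b).$$
Replacing $j$ by any integer congruent to $\pm j$ modulo $2b$ at most mirrors the knot. So we may take $0<j<b$, and then $c<2b$. If now $c<b$, exchange $b$ and $c$, which mirrors the knot, and repeat. Since $b$ decreases, this algorithm ends with $b<c=3j-b<2b$, that is, with $1<b/j<\frac32$.

The runs of $\varepsilon$ correspond to the integers in the $j$ intervals $\bigl((i-1)b/j,\ ib/j\bigr)$. Each interval contains one or two integers, and the first and last contain one. So $\varepsilon$ is reduced with $j$ runs, and $N=j=(b+c)/3$. By (4), $b$ is the least value in (a). Hence the knot, even up to mirror image, determines $b$ and $c=3N-b$.

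Finally, $\varepsilon_{b-k}=(-1)^{j-1}\varepsilon_k$, so the reverse of the contraction $e$ is $\pm e$. The run lengths $n_1,\dots,n_m$ of $e$, which form the Conway notation of the knot, are therefore palindromic. Hence the matrix $\prod_i\begin{pmatrix}n_i&1\\1&0\end{pmatrix}$ is symmetric. Its first column is $(\alpha,\beta)$ and its determinant is $\pm1$, so $\beta^2\equiv\pm1\pmod\alpha$. The other Schubert fractions of the knot and its mirror image have denominators $\pm\beta^{\pm1}$ modulo $\alpha$, so they satisfy the same congruence. $\square$

## 5. The total degree is optimal

The *lexicographic degree* of a knot is the lexicographically least triple of degrees among its polynomial parametrizations. A coordinate of degree at most 2 forces the knot to be trivial. So, by Theorem 1, the lexicographic degree of a two-bridge knot has the form $(3,b,c)$.

**Theorem 3.** *Let $(x,y,z)$ be a polynomial parametrization, of degrees $(3,b,c)$, of a two-bridge knot $K$ of crossing number $N$. Then $b+c\ge3N$. If $(3,b,c)$ is the lexicographic degree of $K$, then $b+c=3N$.*

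The inequality was conjectured in [KP] and proved in [BKP, Theorem 2.5]. The equality is proved in [BKP] when $N\le11$, when $b\le N+3$, and when $b=\lfloor(3N-1)/2\rfloor$. To my knowledge the general case is new.

The idea is to replace $S$ by the signed area of the triangle formed by the three strands. This is related to the coding of three-body motions by their collinear instants, as in [MM].

If the $k$-th letter of a braid word is $\sigma_i^s$, define its *orientation* to be $o_k=(-1)^{k+i}s$. For $B(\varepsilon)$ this is $\varepsilon_k$.

**Lemma 3.** *Let $[p\,|\,w\,|\,q]$ be a diagram of $K$. Among the diagrams of $K$ with the same underlying plane curve, the least number of runs of $(o_k)$ is $N$.*

*Proof.* Take such a diagram with the least number $r$ of runs. Two consecutive letters of a run have the form $\sigma_i^s\sigma_i^{-s}$ or $\sigma_{i-1}^s\sigma_i^s$. In the first case, cancel them. In the second, replace them by $\sigma_i^{-s}$, using (2) and turning over the right side. The new letter has the orientation of the two old ones, and in both cases all other letters keep their orientations. In this way each run shrinks to at most one letter, so $r\ge N\ge3$.

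The same reductions show that each original run, as a braid, equals $u\Delta^m$, where $u$ is empty or a single letter. Changing all its crossings turns it into $u^{-1}\Delta^{-m}$. This merges the run with its neighbours, so by minimality it must change the knot. But its only effect on the shrunken diagram is to invert the letter coming from $u$, if there is one.

Hence no $u$ is empty, and neither end letter of the shrunken diagram can be deleted by Cap. That diagram has $r$ letters with alternating orientations, so it is some $A(e)$, possibly turned over. By the normal form, $r=N$. $\square$

*Proof of Theorem 3.* By repeated division by the cubic $x(t)$, write
$$y=y_0+y_1t+y_2t^2,\qquad z=z_0+z_1t+z_2t^2,\qquad y_i,z_i\in\mathbb R[x].$$
Adding a small generic polynomial $\lambda t+\mu t^2$ to $y$ changes neither the degrees nor the knot. So we may assume that $y_1$ and $y_2$ are coprime, and that the $xy$-projection is regular, with no crossing over a critical value of $x$. Since $K$ is nontrivial, $x(t)$ is not monotonic, and the diagram has the form $[p\,|\,w\,|\,q]$.

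Put $D=y_1z_2-y_2z_1\in\mathbb R[x]$. Comparing degrees in $t$ gives
$$3\deg D+3\le b+c,\quad\text{with equality if }\{b,c\}\equiv\{1,2\}\pmod 3. \tag{5}$$
If $t_1<t_2<t_3$ have the same abscissa $x$, then by Vandermonde's formula
$$\det\bigl(1,\ y(t_l),\ z(t_l)\bigr)_{l=1,2,3}=D(x)\,(t_2-t_1)(t_3-t_1)(t_3-t_2).$$
At a crossing $\sigma_i^s$, list the rows instead in the top-to-bottom order of the strands just before the crossing. The determinant is then
$$(z_{\rm falling}-z_{\rm rising})(y_{\rm third\ strand}-y_{\rm crossing}),$$
which has sign $(-1)^is$. Each crossing changes the top-to-bottom order by a transposition. Therefore the sign of $D$ at the $k$-th crossing is $o_k$, up to one overall sign that depends only on the plane curve.

By Lemma 3, $D$ changes sign at least $N-1$ times. Now (5) gives $b+c\ge3N$.

Suppose next that $(3,b,c)$ is the lexicographic degree. Then $c\ge b$, since $(x,z,-y)$ also parametrizes $K$. Also $3\nmid b$, since otherwise we could lower $b$ by subtracting a multiple of $x^{b/3}$ from $y$.

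By Lemma 3, there is a polynomial $D^*$ of degree $N-1$ whose signs at the crossings define a diagram of $K$ on the same plane curve. Since $y_1$ and $y_2$ are coprime, some polynomial $z^*$ satisfies $y_1z_2^*-y_2z_1^*=D^*$. Choose one of least degree $c^*$. Then $(x,y,z^*)$ parametrizes $K$, so $c^*\ge c\ge b$.

Subtracting a real multiple of $x^m$ or $x^my$ from $z^*$ leaves $D^*$ unchanged. By minimality, $c^*$ is therefore congruent to neither $0$ nor $b$ modulo 3. So equality holds in (5) for $z^*$, and
$$3N\le b+c\le b+c^*=3N.\qquad\square$$
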